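\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\podd}{pod}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Weighted truncations of Jacobi's triple product}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
We expand the partial sums of Jacobi's triple product series, with the weights
$\binom{j+m}{2m}$ inserted, in terms of a two-variable extension of MacMahon's
divisor series. The case $m=1$ proves, in a stronger form, a conjecture of Merca on
partitions with distinct odd parts. We also show that the alternating tail beginning
at the term of index $K$ can be formed $2K+1$ times, and no more, without
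losing nonnegativity. Inequalities with arbitrary polynomial weights follow.

\section{Introduction}
Put $T_j=j(j+1)/2$ and
$(a_1,\ldots,a_s;q)_\infty=\prod_{i=1}^s\prod_{n\geqslant 0}(1-a_iq^n)$.
Jacobi's triple product identity \cite[Theorem 2.8]{Andrews} reads
\begin{align}
\Theta(z):=(q,z,q/z;q)_\infty=\sum_{j=-\infty}^\infty(-1)^jq^{j(j-1)/2}z^j. \label{eq:jtp}
\end{align}
After the terms of index $-j$ and $j+1$ are paired, it becomes
$\sum_{j\geqslant0}(-1)^j\tau_j=1$, where
\begin{align*}
\tau_j=\frac{q^{T_j}(z^{-j}-z^{j+1})}{\Theta(z)}
=\frac{q^{T_j}(z^{-j}+z^{-j+1}+\cdots+z^{j})}{(q,zq,q/z;q)_\infty}.
\end{align*}
For integers $1\leqslant S<R$, the substitution
\begin{align}
(z,q)\mapsto(q^S,q^R) \label{eq:subs}
\end{align}
turns $1/\Theta(z)$ into
\begin{align*}
\sum_{n=0}^\infty J_{R,S}(n)q^n=\frac{1}{(q^S,q^{R-S},q^R;q^R)_\infty}.
\end{align*}
Thus $J_{3,1}(n)$ is the partition function $p(n)$, $J_{2,1}(n)$ counts overpartitions, and
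$J_{4,1}(n)=\podd(n)$ counts the partitions of $n$ in which no odd part is repeated.
These functions are taken to be $0$ at negative integers.

Andrews and Merca \cite{AM} discovered that, for $(R,S)=(3,1)$, the partial sums of
$\sum(-1)^j\tau_j$ lie alternately above and below $1$, coefficient by coefficient.
Guo and Zeng \cite{GZ} obtained inequalities of this kind for overpartitions and for $\podd(n)$.
The extension to all $R$ and $S$, proposed in both papers, was established by Mao \cite{Mao} and
Yee \cite{Yee}. Further proofs and refinements are in \cite{HJZ,WY,SZ}, and a companion
result is in \cite{Wang}. Ding and Sun \cite{DS} have lately shown that the remainders stay
nonnegative when $(q^R;q^R)_\infty$ is deleted from the denominator; see also Zhou \cite{Zhou}.

In his study of the two-block odd partition function, Merca \cite[Conjecture 1]{Merca}
was led to a truncated series of a different type, whose terms carry growing weights.

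\begin{conj}[Merca]\label{conj:merca}
If $N\equiv1,2\pmod 4$, then the series
\begin{align}
P_N(q)=\frac{(q^2;q^4)_\infty}{(q;q)_\infty}
\sum_{i=1}^N(-1)^{T_{i-1}}T_{\lceil i/2\rceil}\,q^{T_{i+1}} \label{eq:PN}
\end{align}
has nonnegative coefficients, and the coefficient of $q^n$ is positive for all $n\geqslant3$.
\end{conj}

For even $N$, the series $P_N(q)$ is a partial sum of $\sum(-1)^{j-1}T_j\tau_j$ with $(R,S)=(4,1)$.
Summation by parts writes its remainder in terms of unweighted remainders, but with alternating
signs, so the unweighted inequalities give no direct information about it.

In this paper we prove Conjecture~\ref{conj:merca} by means of an identity that holds for weights
of every even degree and with $z$ free. All our series are power series in $z$ and $q/z$, and
$F\succeq G$ means that $F-G$ has nonnegative coefficients. This relation is preserved by
\eqref{eq:subs}. A binomial coefficient with negative lower index is $0$.
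Let $\mu_n=q^n/(1-q^n)^2$, let $B_0=1$, and for $k\geqslant1$ define
\begin{align}
B_k=B_k(z;q)=\sum_{0<n_1<\cdots<n_k}\mu_{n_1}\cdots\mu_{n_k}
\bigg(1+\sum_{i=1}^k(z^{n_i}+z^{-n_i})\bigg). \label{eq:Bk}
\end{align}
Evidently $B_k\succeq0$, and $B_k(1;q)=(2k+1)A_k(q)$, where $A_k(q)$ is
MacMahon's generalized divisor series \cite{MacMahon}.

\begin{thm}\label{thm:main}
For $0\leqslant m\leqslant K$, we have
\begin{align}
&\sum_{j=m}^K(-1)^{j-m}\binom{j+m}{2m}\tau_j \nonumber\\
&\quad=B_m+(-1)^{K-m}(K+m+1)\binom{K+m}{2m}
\sum_{k=K+1}^\infty\frac{1}{k-m}\binom{2k}{k-K-1}B_k. \label{eq:main}
\end{align}
\end{thm}

Since $q^{T_k}$ divides $B_k$, we may let $K\to\infty$ and obtain
\begin{align}
\sum_{j=m}^\infty(-1)^{j-m}\binom{j+m}{2m}\tau_j=B_m. \label{eq:limit}
\end{align}
At $z=1$ this is the formula of Andrews and Rose \cite{AR} for $A_m(q)$.

\begin{cor}\label{cor:J}
Let $1\leqslant S<R$, and write $B_m(q^S;q^R)=\sum_{n\geqslant0}\beta_m(n)q^n$.
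For $n\geqslant0$ and $0\leqslant m\leqslant K$, the sum
\begin{align*}
\sum_{j=m}^K(-1)^{j-m}\binom{j+m}{2m}
\Big(J_{R,S}\big(n-RT_j+Sj\big)-J_{R,S}\big(n-RT_j-S(j+1)\big)\Big)
\end{align*}
is at least $\beta_m(n)$ if $K-m$ is even, and at most $\beta_m(n)$ if $K-m$ is odd.
\end{cor}

The case $m=0$ is the theorem of Mao and Yee. The case $m=1$ and $(R,S)=(4,1)$ leads to the
following result, which covers every $N$. Set
\begin{align*}
\delta(n)=\sum_{\substack{d\mid n\\ d\not\equiv2\ (\mathrm{mod}\ 4)}}
\Big\lfloor\frac{d+1}{4}\Big\rfloor .
\end{align*}

\begin{cor}\label{cor:merca}
For $n,N\geqslant1$, we have
\begin{align}
(-1)^{T_N+1}\bigg(\sum_{i=1}^N(-1)^{T_{i-1}}T_{\lceil i/2\rceil}\podd(n-T_{i+1})
-\delta(n)\bigg)\geqslant0, \label{eq:merca}
\end{align}
and the inequality is strict if and only if $n\geqslant T_{N+2}$.
In particular, Conjecture~\ref{conj:merca} is true. For example,
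\begin{align*}
\podd(n-3)-\podd(n-6)&\geqslant\delta(n),\\
\podd(n-3)-\podd(n-6)-3\podd(n-10)+3\podd(n-15)&\leqslant\delta(n).
\end{align*}
\end{cor}

Weights also appear when the formation of alternating tails is repeated. For $K\geqslant0$,
put $E_K^{(0)}=\tau_K$ and, for $\ell\geqslant1$,
\begin{align}
E_K^{(\ell)}=\sum_{j=K}^\infty(-1)^{j-K}E_j^{(\ell-1)}
=\sum_{j=K}^\infty(-1)^{j-K}\binom{j-K+\ell-1}{\ell-1}\tau_j. \label{eq:E}
\end{align}
The unweighted inequalities concern $\ell=1$. We determine the exact range of $\ell$
in which they persist.

\begin{thm}\label{thm:iter}
We have $E_K^{(\ell)}\succeq0$ if and only if $\ell\leqslant2K+1$. More precisely,
\begin{align}
E_K^{(\ell)}=\sum_{k=K}^\infty\frac{2K+1-\ell}{2k+1-\ell}\binom{2k+1-\ell}{k-K}B_k
\quad\text{for }0\leqslant\ell\leqslant2K, \label{eq:iter}
\end{align}
and $E_K^{(2K+1)}=B_K$, while for $\ell\geqslant2K+2$ every specialization \eqref{eq:subs} of
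$E_K^{(\ell)}$ has infinitely many negative coefficients.
\end{thm}

Write $\nabla f(x)=f(x)-f(x-1)$.

\begin{cor}\label{cor:poly}
Let $f$ be a real polynomial of degree $d$, and let $K\geqslant d/2$ be an integer such that
$\nabla^if(K-1)\geqslant0$ for $0\leqslant i\leqslant d$. Then
\begin{align*}
\sum_{j=K}^\infty(-1)^{j-K}f(j)\tau_j\succeq0.
\end{align*}
If $f$ has positive leading coefficient, this holds for all sufficiently large $K$.
\end{cor}

The two halves of the series \eqref{eq:jtp} can also be treated separately.

\begin{thm}\label{thm:half}
For $K\geqslant0$, $1\leqslant\ell\leqslant2K+1$ and $\varepsilon=\pm1$, we have
\begin{align*}
\frac{1}{\Theta(z)}\sum_{j=K}^\infty(-1)^{j-K}\binom{j-K+\ell-1}{\ell-1}
q^{j(j-\varepsilon)/2}z^{\varepsilon j}\succeq0.
\end{align*}
\end{thm}

As an illustration, let $\omega(j)=j(3j-1)/2$, and let $\sigma(n)$ be the sum of the divisors of $n$.

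\begin{cor}\label{cor:sigma}
For $n,K\geqslant1$, we have
\begin{align*}
(-1)^{K-1}\bigg(\sum_{1\leqslant|j|\leqslant K}(-1)^{j-1}\omega(j)\,p\big(n-\omega(j)\big)
-\sigma(n)\bigg)\geqslant0.
\end{align*}
For example,
\begin{align*}
p(n-1)+2p(n-2)&\geqslant\sigma(n),\\
p(n-1)+2p(n-2)-5p(n-5)-7p(n-7)&\leqslant\sigma(n).
\end{align*}
\end{cor}

The proofs share a telescoping step with those of Guo and Zeng \cite{GZ}. Starting from identities of Shanks'
type, they use the $q$-binomial theorem to write a truncated theta series, divided by its product,
as a double sum. The inner sum is a truncated alternating sum that telescopes to a single term
of known sign. We use the bilateral form of the $q$-binomial theorem instead, and expand in the
series $B_k$. The inner sums are then free of $z$ and $q$. For this reason they still telescope when
weights are present, and the telescoping can be repeated. The expansion in powers of
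$2-w-1/w$ used below goes back to Andrews and Rose \cite{AR}, and the case $z=1$ of
Lemma~\ref{lem:key} is an identity of Ono and Singh \cite{OS}.

\section{Proof of Theorem \ref{thm:main}}
For $j,k\geqslant0$, put
\begin{align*}
c(k,j)=\binom{2k}{k-j}-\binom{2k}{k-j-1}=\frac{2j+1}{2k+1}\binom{2k+1}{k-j}.
\end{align*}

\begin{lem}\label{lem:key}
For $j\geqslant0$, we have $\tau_j=\sum_{k\geqslant j}c(k,j)B_k$.
\end{lem}

\begin{proof}
Let $0<|q|<|z|<1$, and let $w\neq0$ not be an integral power of $q$. Ramanujan's
${}_1\psi_1$ summation \cite[(5.2.1)]{GR}, with upper parameter $w$ and lower parameter $wq$,
is Kronecker's identity
\begin{align}
\sum_{n=-\infty}^\infty\frac{z^n}{1-wq^n}
=\frac{(q;q)_\infty^3\,\Theta(zw)}{\Theta(z)\Theta(w)}. \label{eq:kron}
\end{align}
Put $\xi=(1-w)(1-1/w)$. Since
\begin{align}
(1-wq^n)(1-q^n/w)=(1-q^n)^2(1+\xi\mu_n)\quad(n\geqslant1), \label{eq:factor}
\end{align}
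we have $\Theta(w)=(1-w)(q;q)_\infty^3\,\Pi$, where $\Pi=\prod_{n\geqslant1}(1+\xi\mu_n)$.
Hence \eqref{eq:kron} may be written as
\begin{align}
\frac{\Theta(zw)}{\Theta(z)}=(1-w)\,\Pi\sum_{n=-\infty}^\infty\frac{z^n}{1-wq^n}. \label{eq:kron2}
\end{align}
Replace $w$ by $1/w$ in \eqref{eq:kron2}, multiply by $w$, and add the result to \eqref{eq:kron2}.
As $\Pi$ is unchanged and $(1-w)(w-1/w)=(1+w)\xi$, we obtain
\begin{align*}
\frac{\Theta(zw)+w\,\Theta(z/w)}{\Theta(z)}
&=(1-w)\,\Pi\sum_{n=-\infty}^\infty z^n\bigg(\frac{1}{1-wq^n}-\frac{1}{1-q^n/w}\bigg)\\
&=(1+w)\,\Pi\sum_{n=-\infty}^\infty z^n\,\frac{\xi q^n}{(1-wq^n)(1-q^n/w)}.
\end{align*}
The last fraction is invariant under $n\mapsto-n$. It equals $1$ for $n=0$ and, by
\eqref{eq:factor}, equals $\xi\mu_n/(1+\xi\mu_n)$ for $n\geqslant1$. With
$\Pi_n=\prod_{i\geqslant1,\,i\neq n}(1+\xi\mu_i)$, it follows that
\begin{align}
\frac{\Theta(zw)+w\,\Theta(z/w)}{\Theta(z)}
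&=(1+w)\bigg(\Pi+\sum_{n=1}^\infty(z^n+z^{-n})\,\xi\mu_n\Pi_n\bigg)\nonumber\\
&=(1+w)\sum_{k=0}^\infty B_k\,\xi^k. \label{eq:gen}
\end{align}
Both $\sum|\mu_n|$ and $\sum|z^{\pm n}\mu_n|$ converge. So the expansions converge absolutely and
locally uniformly in $w\neq0$, and \eqref{eq:gen} holds for all such $w$.

Now compare the coefficients of $w^{-j}$. By \eqref{eq:jtp}, the left-hand side gives
$(-1)^j\tau_j$. Since $\xi^k=\sum_i(-1)^i\binom{2k}{k+i}w^i$, the right-hand side gives
$(-1)^j\sum_kc(k,j)B_k$. The two expressions are convergent power series in $z$ and $q/z$ that
agree on an open set, so they agree coefficientwise.
\end{proof}

By Lemma~\ref{lem:key}, the left-hand side of \eqref{eq:main} is the double sum
\begin{align}
\sum_{k=m}^\infty B_k\sum_{j=m}^K(-1)^{j-m}\binom{j+m}{2m}c(k,j). \label{eq:double}
\end{align}
For $k=m$, the inner sum is $c(m,m)=1$. Let $k>m$. Put $s_{m-1}=0$ and
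\begin{align*}
s_j=\frac{j+m+1}{k-m}\binom{j+m}{2m}\binom{2k}{k-j-1}\quad(j\geqslant m).
\end{align*}
For every $j\geqslant m$, we have
\begin{align*}
s_j&=\frac{(j+m+1)(k-j)}{(k-m)(2k+1)}\binom{j+m}{2m}\binom{2k+1}{k-j},\\
s_{j-1}&=\frac{(j-m)(k+j+1)}{(k-m)(2k+1)}\binom{j+m}{2m}\binom{2k+1}{k-j}.
\end{align*}
Because $(j+m+1)(k-j)+(j-m)(k+j+1)=(k-m)(2j+1)$, this shows that
\begin{align*}
s_j+s_{j-1}=\binom{j+m}{2m}c(k,j).
\end{align*}
The inner sum in \eqref{eq:double} therefore telescopes to $(-1)^{K-m}s_K$, which vanishes
for $k\leqslant K$. This proves \eqref{eq:main}.

\section{Proof of Corollaries \ref{cor:J} and \ref{cor:merca}}
The series multiplying $(-1)^{K-m}$ in \eqref{eq:main} has nonnegative coefficients.
Applying \eqref{eq:subs} and taking the coefficient of $q^n$, we obtain Corollary~\ref{cor:J}.

For Corollary~\ref{cor:merca}, take $m=1$ and $(R,S)=(4,1)$, so that $\binom{j+m}{2m}=T_j$.
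Then $1/\Theta(z)$ becomes
\begin{align*}
\frac{1}{(q,q^3,q^4;q^4)_\infty}=\frac{(q^2;q^4)_\infty}{(q;q)_\infty}
=\sum_{n=0}^\infty\podd(n)q^n,
\end{align*}
and $q^{T_j}(z^{-j}-z^{j+1})$ becomes $q^{T_{2j}}-q^{T_{2j+1}}$. The terms $i=2j-1$ and $i=2j$
of the sum in \eqref{eq:PN} are $(-1)^{j-1}T_jq^{T_{2j}}$ and $(-1)^jT_jq^{T_{2j+1}}$.
Hence the left-hand side of \eqref{eq:main} is $P_{2K}(q)$. Moreover,
\begin{align*}
B_1(q;q^4)=\sum_{n,i\geqslant1}i\,\big(q^{(4i-1)n}+q^{4in}+q^{(4i+1)n}\big)
=\sum_{n=1}^\infty\delta(n)q^n.
\end{align*}
Put $Q_N=(-1)^{T_N+1}\big(P_N(q)-B_1(q;q^4)\big)$, the generating function of the left-hand side of
\eqref{eq:merca}. Since $T_{2K-1}\equiv T_{2K}\equiv K\pmod2$, Theorem~\ref{thm:main} yields, for
$K\geqslant1$,
\begin{align}
Q_{2K}&=(K+2)T_K\sum_{k=K+1}^\infty\frac{1}{k-1}\binom{2k}{k-K-1}B_k(q;q^4), \label{eq:even}\\
Q_{2K-1}&=Q_{2K}+T_K\,q^{T_{2K+1}}\sum_{n=0}^\infty\podd(n)q^n. \label{eq:odd}
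\end{align}
This proves \eqref{eq:merca}.

Every exponent occurring in $B_k(q;q^4)$ is at least $4T_k-k=T_{2k}$. On the other hand, the
term of \eqref{eq:Bk} with $n_i=i$ for all $i$ shows that
\begin{align*}
B_k(q;q^4)\succeq\frac{q^{T_{2k}}(1+q+\cdots+q^{2k})}{1-q^4}
\succeq\frac{q^{T_{2k}}}{1-q}\quad(k\geqslant2).
\end{align*}
By \eqref{eq:even}, the coefficient of $q^n$ in $Q_{2K}$ is thus positive exactly when
$n\geqslant T_{2K+2}$. As $\podd(n)\geqslant1$ for all $n\geqslant0$, it follows from \eqref{eq:odd} that the
coefficient of $q^n$ in $Q_{2K-1}$ is positive exactly when $n\geqslant T_{2K+1}$.

Finally, if $N\equiv1,2\pmod4$, then $T_N$ is odd, and so $P_N(q)\succeq\sum_{n\geqslant1}\delta(n)q^n$.
Each $n\geqslant3$ is divisible by $4$ or by an odd prime, whence $\delta(n)\geqslant1$.
This establishes Conjecture~\ref{conj:merca}.

\section{Proof of Theorem \ref{thm:iter} and Corollary \ref{cor:poly}}
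Formula \eqref{eq:iter} can be restated as
\begin{align}
E_K^{(\ell)}=\sum_{k=K}^\infty\bigg(\binom{2k-\ell}{k-K}-\binom{2k-\ell}{k-K-1}\bigg)B_k
\quad(0\leqslant\ell\leqslant2K). \label{eq:iter2}
\end{align}
We argue by induction on $\ell$, the case $\ell=0$ being Lemma~\ref{lem:key}. Let
$1\leqslant\ell\leqslant2K$. Then \eqref{eq:iter2} is available for $E_j^{(\ell-1)}$ whenever $j\geqslant K$.
By Pascal's rule,
\begin{align*}
\sum_{j=K}^\infty(-1)^{j-K}\binom{n}{i-j}=\binom{n-1}{i-K}\quad(n\geqslant1).
\end{align*}
We use this in the first sum of \eqref{eq:E}, with $n=2k-\ell+1\geqslant1$ and with $i=k$ and $i=k-1$.
The result is \eqref{eq:iter2}. For $\ell=2K+1$, the last sum in \eqref{eq:E} is
\eqref{eq:limit} with $m=K$, so $E_K^{(2K+1)}=B_K$.

Now let $\ell\geqslant2K+2$. Put $L=\ell-1-K$, so that $\ell\leqslant2L$, and consider the polynomial
$u(x)=\binom{x-K+\ell-1}{\ell-1}$. It vanishes at $x=0,\ldots,K-1$. The polynomial
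\begin{align*}
u(-1-x)=(-1)^{K+L}\binom{x-L+\ell-1}{\ell-1}
\end{align*}
vanishes at $x=0,\ldots,L-1$. Therefore, by \eqref{eq:E},
\begin{align*}
E_K^{(\ell)}+E_L^{(\ell)}=(-1)^K\sum_{j=0}^\infty(-1)^j\big(u(j)+u(-1-j)\big)\tau_j.
\end{align*}
The polynomial $u(x)+u(-1-x)$ has degree less than $2L$ and is invariant under $x\mapsto-1-x$.
It is thus a polynomial in $x(x+1)$, and so a linear combination of
\begin{align*}
\binom{x+m}{2m}=\frac{1}{(2m)!}\prod_{i=0}^{m-1}\big(x(x+1)-i(i+1)\big)\quad(0\leqslant m<L).
\end{align*}
By \eqref{eq:limit}, there are rational numbers $\gamma_m$ such that
\begin{align}
E_K^{(\ell)}=\sum_{m=0}^{L-1}\gamma_mB_m-E_L^{(\ell)}. \label{eq:reflect}
\end{align}

Apply \eqref{eq:subs} and let $0<q<1$. The inequality of the arithmetic and geometric means gives
$1-q^n\geqslant n(1-q)q^{(n-1)/2}$, and hence
\begin{align*}
\frac{q^{(R-S)n}}{(1-q^{Rn})^2}\leqslant\frac{q^n}{(1-q^n)^2}\leqslant\frac{1}{n^2(1-q)^2}.
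\end{align*}
It follows from \eqref{eq:Bk} that
\begin{align}
0\leqslant B_m(q^S;q^R)\leqslant(2m+1)\bigg(\frac{\pi^2}{6(1-q)^2}\bigg)^m. \label{eq:bound}
\end{align}
Since $\ell\leqslant2L$, formula \eqref{eq:iter} shows that
$E_L^{(\ell)}\succeq B_L\succeq\mu_1\cdots\mu_L$. After the substitution, this product has a pole
of order $2L$ at $q=1$. By \eqref{eq:reflect} and \eqref{eq:bound}, the specialization of
$E_K^{(\ell)}$ tends to $-\infty$ as $q\to1^-$. A power series with only finitely many negative
coefficients is bounded below on $[0,1)$. This completes the proof of Theorem~\ref{thm:iter}.

For Corollary~\ref{cor:poly}, we use Newton's backward interpolation formula
\begin{align}
f(j)=\sum_{i=0}^d\nabla^if(K-1)\binom{j-K+i}{i}. \label{eq:newton}
\end{align}
It gives
\begin{align*}
\sum_{j=K}^\infty(-1)^{j-K}f(j)\tau_j=\sum_{i=0}^d\nabla^if(K-1)\,E_K^{(i+1)}.
\end{align*}
Here $i+1\leqslant2K+1$, so Theorem~\ref{thm:iter} applies to each term. If $f$ has positive leading
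coefficient, then so does $\nabla^if$ for $0\leqslant i\leqslant d$, and the last assertion follows.

\section{Proof of Theorem \ref{thm:half} and Corollary \ref{cor:sigma}}
We return to \eqref{eq:kron2}. For $n\geqslant1$, formula \eqref{eq:factor} gives
\begin{align*}
\frac{(1-w)\Pi}{1-wq^n}
&=\frac{(1-w)(1-q^n/w)}{(1-q^n)^2}\,\Pi_n
=\bigg(\frac{1-w}{1-q^n}+\xi\mu_n\bigg)\Pi_n,\\
\frac{(1-w)\Pi}{1-wq^{-n}}
&=\frac{q^n(1-1/w)(1-wq^n)}{(1-q^n)^2}\,\Pi_n
=q^n\bigg(\frac{1-1/w}{1-q^n}+\xi\mu_n\bigg)\Pi_n,
\end{align*}
and the term $n=0$ contributes $\Pi$. Expanding $\Pi$ and $\Pi_n$ in powers of
$\xi=(1-w)(1-1/w)$, we find that
\begin{align*}
\frac{\Theta(zw)}{\Theta(z)}
=\sum_{\substack{a,b\geqslant0\\ |a-b|\leqslant1}}C_{a,b}\,(1-1/w)^a(1-w)^b,
\end{align*}
where $C_{a,b}\succeq0$ does not depend on $w$ and is divisible by $q^{\min(a,b)}$.
The convergence is justified as in \eqref{eq:gen}. Comparison of the coefficients of $w^j$ gives,
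for every integer $j$,
\begin{align}
\frac{q^{j(j-1)/2}z^j}{\Theta(z)}=\sum_{a,b}C_{a,b}\binom{a+b}{b-j}. \label{eq:half}
\end{align}
Thus, for $\varepsilon=1$, the series in Theorem~\ref{thm:half} equals
\begin{align*}
\sum_{a,b}C_{a,b}\sum_{i=0}^\infty(-1)^i\binom{i+\ell-1}{\ell-1}\binom{a+b}{b-K-i}.
\end{align*}
The inner sum is the coefficient of $x^{b-K}$ in $(1+x)^{a+b-\ell}$. It is $0$ for $b<K$ and $1$
for $b=K$. For $b>K$ it is nonnegative, because $a+b\geqslant2b-1\geqslant2K+1\geqslant\ell$.
Replacing $j$ by $-j$ in \eqref{eq:half} turns the binomial coefficient into $\binom{a+b}{a-j}$,
so the case $\varepsilon=-1$ follows on interchanging $a$ and $b$.

For Corollary~\ref{cor:sigma}, take $(R,S)=(3,1)$. Then \eqref{eq:jtp} becomes
$(q;q)_\infty=\sum_j(-1)^jq^{\omega(j)}$, and logarithmic differentiation gives Euler's formula
\begin{align*}
\sum_{n=1}^\infty\sigma(n)q^n=\frac{1}{(q;q)_\infty}\sum_{j\neq0}(-1)^{j-1}\omega(j)q^{\omega(j)}.
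\end{align*}
The expression in Corollary~\ref{cor:sigma} is therefore the coefficient of $q^n$ in
\begin{align}
\sum_{\varepsilon=\pm1}\frac{1}{(q;q)_\infty}\sum_{j=K+1}^\infty(-1)^{j-K-1}
\omega(\varepsilon j)\,q^{\omega(\varepsilon j)}. \label{eq:sigmatail}
\end{align}
By \eqref{eq:newton}, with $K+1$ in place of $K$,
\begin{align*}
\omega(\varepsilon j)=\omega(\varepsilon K)+\frac{6K-3-\varepsilon}{2}\binom{j-K}{1}
+3\binom{j-K+1}{2},
\end{align*}
and the three coefficients are positive for $K\geqslant1$. Hence \eqref{eq:sigmatail} is a positive
combination of the series in Theorem~\ref{thm:half}, with $K+1$ in place of $K$ and $\ell=1,2,3$.
This proves Corollary~\ref{cor:sigma}.

\section{Open problems}
The coefficient of $q^n$ in $B_k$ is a sum over the partitions of $n$ with exactly $k$ different
parts $n_1,\ldots,n_k$. Each partition is counted with the product of the multiplicities of its parts
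and with the factor $1+\sum_i(z^{n_i}+z^{-n_i})$. The numbers $c(k,j)$ are ballot numbers.
Both sides of Lemma~\ref{lem:key} thus enumerate simple objects.

\begin{prob}
Find a bijective proof of Lemma~\ref{lem:key}.
\end{prob}

The theorem of Ding and Sun \cite{DS} shows that, for $K\geqslant1$, the specializations of
$(q;q)_\infty E_K^{(1)}$ have nonnegative coefficients. This fails for $(q;q)_\infty E_K^{(2K+1)}$,
whose specializations are nonzero and, by \eqref{eq:bound}, tend to $0$ as $q\to1^-$.

\begin{prob}
For which $\ell$ with $2\leqslant\ell\leqslant2K$ is $(q;q)_\infty E_K^{(\ell)}\succeq0$?
\end{prob}

Our argument depends on Kronecker's identity \eqref{eq:kron}, and we do not know what should
replace it for other theta series.

\begin{prob}
Find analogues of Theorems~\ref{thm:main} and \ref{thm:iter} for the quintuple product identity.
\end{prob}

\end{document}
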